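\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{notation}[thm]{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ns}[1]{{}^{*}#1}
\newcommand{\RG}{\R_{\mathcal{G}^{*}}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}

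\begin{document}

\title{O-minimality of the Hurwitz and Barnes Zeta Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Hurwitz zeta function $\zeta(s,a)$ and the Barnes zeta functions $\zeta_r(s,a,\omega_1,\ldots,\omega_r)$ as functions of all their real variables. The exponent $s$ is bounded below, while $a$ and the periods $\omega_i$ range over the whole positive half-line. We prove that these functions are definable in a single o-minimal expansion of $\R_{\mathrm{an},\exp}$. We also prove that no such expansion is obtained by adding the exponential to a polynomially bounded structure which defines the restricted exponential.
\end{abstract}

\section{Introduction}

In \cite{RSS} Rolin, Servi and Speissegger construct an o-minimal structure in which Euler's Gamma function and Riemann's zeta function are both definable. These are two specialisations of one function of two variables, the Hurwitz zeta function $\zeta(s,a)=\sum_{n\geq0}(n+a)^{-s}$, since
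\[
\zeta(s,1)=\zeta(s)\qquad\text{and}\qquad \frac{\partial\zeta}{\partial s}(0,a)=\log\Gamma(a)-\tfrac12\log2\pi .
\]
Here we settle the question of o-minimality for the Hurwitz function itself, and for its generalisations due to Barnes.

\medskip
Recall that a set is \emph{definable} in the expansion of the real field by a collection of functions if it can be obtained from their graphs and from semi-algebraic sets by boolean operations, products and projections. The expansion is \emph{o-minimal} if every definable set has finitely many connected components. It is \emph{polynomially bounded} if every definable germ at $+\infty$ is bounded by a power of $x$. The earlier results closest to ours concern the following o-minimal structures.
\begin{itemize}
\item $\R_{\mathrm{an},\exp}$, generated by the restricted analytic functions and the exponential. It defines neither $\Gamma$ nor $\zeta$ on a half-line \cite{DMM}.
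\item $(\R_{\mathrm{an}^*},\exp)$, built from convergent series with real exponents. It defines $\zeta$ on $(1,\infty)$ \cite{DS98,DS00}.
\item $(\R_{\mathcal G},\exp)$, built from multisummable series. It defines $\Gamma$ on $(0,\infty)$ \cite{DS00}.
\item $(\RG,\exp)$, built from multisummable series with real exponents. It defines both functions \cite{RSS}. Their complex extensions are studied in \cite{PaS}.
\end{itemize}
Each of these structures is obtained by adding $\exp$ to a polynomially bounded one. We show that this construction cannot reach the Hurwitz function.

\medskip
There are three difficulties. First, the exponents $\log(n+a)$ move with $a$. Secondly, they collapse as $a\to\infty$, and the Dirichlet series gives way to the divergent Euler--Maclaurin series. For the Barnes functions several such degenerations occur together, at unrelated speeds. Thirdly, convergent and divergent expansions can be present at the same order of magnitude, as happens for $\zeta(s,a)$ when $s$ is close to $a\log a$.

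Our strategy is to show that a square system of equations has no non-standard regular solution. At such a solution we single out the largest exponential scale $T=e^{-\sigma}$, and we let $T$ tend to $0$ while all the slower quantities are \emph{frozen}. For each real value of the frozen quantities we obtain functions definable in $\RG$, hence quasianalytic in $T$. This definability is not uniform. However, the coefficients of the expansions in $T$ are simpler than the original functions, and we control them by induction. As a result, the frozen functions of $T$ form a field, over which Weierstrass division holds.

\medskip
Several ingredients are borrowed. The study of regular solutions by valuations goes back to Wilkie \cite{W96}, and the elimination of exponentials to Khovanskii \cite{Kh}. We pass from finiteness of regular zeros to o-minimality by theorems of Lion \cite{L} and Wilkie \cite{W99}. The same overall scheme, with an induction on the number of special functions, is used for Abel functions in \cite{CKP}. Our lifting lemma is an analogue of the lifting of residue fields in \cite{DL}, and the definability of Weierstrass division appears in \cite{PS}. Quasianalyticity enters only through the polynomial boundedness of $\RG$, which is deduced in \cite{RSS} from \cite[Theorem A]{RS}.

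\medskip
The paper is organised as follows. Section \ref{sec:setting} introduces the functions and states Theorem A (o-minimality) and Theorem B (non-definability). In Section \ref{sec:rings} we construct the rings of frozen functions, and in Section \ref{sec:freezing} we show that they contain our functions. The induction and the proof of Theorem A occupy Section \ref{sec:finite}. Theorem B is proved in Section \ref{sec:rank}.

\section{Setting and main results}\label{sec:setting}

\subsection{Regularised sums}

We write $\N=\{0,1,\ldots\}$, and $|x|=\sum|x_i|$ for a tuple $x$ of summation or integration variables.

\begin{defn}
For $r\in\N$, $a>0$, $\omega\in(0,\infty)^r$ and $s>r$, the \emph{Barnes zeta function} is
\[
\zeta_r(s,a,\omega)=\sum_{n\in\N^r}(a+\omega\cdot n)^{-s}.
\]
It continues meromorphically in $s$, with poles only in $\{1,\ldots,r\}$. The Hurwitz function is $\zeta(s,a)=\zeta_1(s,a,1)$.
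\end{defn}

Let $\Sigma$ be the closed sector $|\arg x|\leq\pi/8$, including $0$, and let $\Gamma_\pm=\frac12+e^{\pm i\pi/8}[0,\infty)$. Define a complex measure $\mu$ on $\Sigma$ by
\[
\int g\,d\mu=g(0)-\int_0^{1/2}g(x)\,dx+\int_{\Gamma_+}\frac{g(x)\,dx}{e^{-2\pi ix}-1}+\int_{\Gamma_-}\frac{g(x)\,dx}{e^{2\pi ix}-1}.
\]
Since $2\pi\sin(\pi/8)>2$, we have $\int e^{2|x|}d|\mu|<\infty$. Suppose that $g$ is holomorphic near $\Sigma$ and is $O(|x|^{-c})$ on $\Sigma$ for some $c>1$. The residue theorem, applied to $g(x)\cot\pi x$, gives a form of the Abel--Plana formula:
\begin{equation}\label{eq:AP}
\int g\,d\mu=\sum_{n\in\N}g(n)-\int_0^\infty g(x)\,dx .
\end{equation}

\begin{defn}
Put
\[
\lambda(\delta,z)=\frac{\log(1+\delta z)}{\delta}=\int_0^1\frac{z\,dt}{1+t\delta z}.
\]
For $r\in\N$, $M\in\mathbb Z$ and $(\delta,u)\in\Sigma\times\Sigma^r$, the \emph{regularised sum} is
\[
F_{r,M}(\delta,u)=\int(1+\delta\,u\cdot x)^M\,e^{-\lambda(\delta,\,u\cdot x)}\,d\mu(x_1)\cdots d\mu(x_r).
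\]
In particular $F_{0,M}=1$.
\end{defn}

If $\delta\in\Sigma$ and $|\arg z|\leq\pi/4$, then $z/(1+t\delta z)=1/(z^{-1}+t\delta)$ has argument in $[-\pi/4,\pi/4]$. For such $\delta$ and $z$ we therefore have
\begin{equation}\label{eq:lambda}
|1+t\delta z|\geq1\quad(t\geq0),\qquad \re\lambda(\delta,z)\geq\tfrac12\lambda(|\delta|,|z|)\geq0 .
\end{equation}

\begin{lem}\label{lem:F}
Let $s=1/\delta-M$ and, for $I\subseteq\{1,\ldots,r\}$, let
\[
c_I(\delta,u)=\prod_{i\in I}\frac1{u_i}\ \prod_{j=1}^{|I|}\frac1{(M+j)\delta-1}.
\]
\begin{enumerate}
\item $F_{r,M}$ is holomorphic in the interior of $\Sigma^{r+1}$ and real on $(0,\infty)^{r+1}$. Each of its derivatives extends continuously to $\Sigma^{r+1}$ and has polynomial growth there.
\item The restriction of $\partial^kF_{r,M}/\partial u_i^k$ to $u_i=0$ is a polynomial in $\delta$ times $F_{r-1,M-k}$. The restriction of $\partial^kF_{r,M}/\partial\delta^k$ to $\delta=0$ is a polynomial in the $u_i$ and the $E^{(j)}(u_i)$, where $E(y)=(1-e^{-y})^{-1}-y^{-1}$.
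\item Let $S\subseteq\{1,\ldots,r\}$ and $u'=(u_i)_{i\notin S}$. For positive $\delta,u$ with $s>|S|$,
\begin{equation}\label{eq:expand}
F_{r,M}(\delta,u)=\sum_{I\subseteq S}c_I\sum_{n\in\N^{S\setminus I}}(1+\delta\,u\cdot n)^{M+|I|}e^{-\lambda(\delta,\,u\cdot n)}\,F_{r-|S|,M+|I|}\Big(\delta,\frac{u'}{1+\delta\,u\cdot n}\Big).
\end{equation}
If $S=\emptyset$, no condition on $s$ is needed.
\item If $\delta>0$, $\delta u=\omega/a$ and $s\notin\{1,\ldots,r\}$, then
\begin{equation}\label{eq:inverse}
a^s\zeta_r(s,a,\omega)=\sum_{I\subseteq\{1,\ldots,r\}}(-1)^{|I|}c_I\,F_{r-|I|,M+|I|}\big(\delta,(u_i)_{i\notin I}\big).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:lambda}, each derivative of the integrand with respect to $(\delta,u)$ has polynomial growth in $(\delta,u,x)$. Together with the symmetry of $\mu$ under conjugation, this gives 1.

Let $g_M(z)=(1+\delta z)^Me^{-\lambda(\delta,z)}=(1+\delta z)^{-s}$. Then $g_M'=(M\delta-1)g_{M-1}$. At $\delta=0$, the derivatives of $g_M$ with respect to $\delta$ are polynomials in $z$ times $e^{-z}$. Since $\int e^{-yx}d\mu(x)=E(y)$ by \eqref{eq:AP}, we obtain 2.

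Finally,
\[
-\int_0^\infty g_M(z+u_ix_i)\,dx_i=\frac{g_{M+1}(z)}{u_i((M+1)\delta-1)}\qquad(s>1).
\]
Applying \eqref{eq:AP} in each variable $x_i$ with $i\in S$ gives 3; all sums and integrals converge absolutely. Using \eqref{eq:AP} instead to replace each summation in $\sum_ng_M(u\cdot n)$ gives 4 for $s>r$. The general case follows by analytic continuation in $s$, with $\delta u$ fixed.
\end{proof}

\subsection{Two known results}

A set $A\subseteq[0,\infty)$ is \emph{natural} if its bounded subsets are finite. For $m,j\in\N$, $0<R<1$ and $\pi/2<\varphi<\pi$, let $S_j$ be the set of all $Y\in\C^m$ such that, for each $i\leq m$, we have $|Y_i|<R$ and
\[
|\arg Y_1|+\cdots+|\arg Y_i|<\varphi\qquad\text{or}\qquad|Y_1\cdots Y_i|<\frac{R^i}{j+1}.
\]

\begin{fact}[\cite{RSS}]\label{fact:G}
The structure $\RG$ is o-minimal and polynomially bounded. It defines the restricted analytic functions, all real powers, and the following functions. Let $A$ be natural. For $j\in\N$ and $\alpha\in A$, let $f_{j,\alpha}(Y,v)$ be holomorphic on $S_j\times\{v\in\C^l:\max|v_i|<R\}$. Suppose that $\sum_{j,\alpha}\rho^jR^\alpha\sup|f_{j,\alpha}|<\infty$ for some $\rho>1$. Then $\sum_{j,\alpha}f_{j,\alpha}(Y,v)Y_0^\alpha$ is definable for small real $Y_0,\ldots,Y_m>0$ and small complex $v$.
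\end{fact}

The last assertion is a special case of the definition of $\RG$ in \cite{RSS}, where, as in \cite{To,DS00}, the primitives are introduced as sums of this kind. One substitutes $v_i=\pm x_i\pm\sqrt{-1}\,y_i$ and takes real and imaginary parts. The required bounds on the power series follow from Cauchy's inequalities, after decreasing $R$.

A zero of a smooth map between spaces of the same dimension is \emph{regular} if the Jacobian determinant does not vanish there.

\begin{fact}[\cite{L,W99}]\label{fact:Lion}
For each $n$, let $\mathcal F_n$ be an algebra of analytic functions on $\R^n$ containing the affine functions. Suppose that this family is closed under partial derivatives, affine substitutions and inverses of nowhere vanishing functions. If every map in $(\mathcal F_n)^n$ has finitely many regular zeros, then the expansion of the real field by $\bigcup_n\mathcal F_n$ is o-minimal.
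\end{fact}

\subsection{The theorems}

\begin{thmA}
The expansion of $\R_{\mathrm{an},\exp}$ by the restrictions of the functions $\zeta_r$ to the sets
\[
\{(s,a,\omega):\ s>-N,\ s\notin\{1,\ldots,r\},\ a>0,\ \omega\in(0,\infty)^r\}\qquad(r,N\in\N)
\]
is o-minimal.
\end{thmA}

\begin{thmB}
Let $\mathcal R$ be a polynomially bounded o-minimal expansion of the real field which defines $\exp$ on $[0,1]$. Then the restriction of $\zeta(s,a)$ to $(2,\infty)\times(1,2)$ is not definable in $(\mathcal R,\exp)$.
\end{thmB}

\begin{rem}
A lower bound on $s$ is necessary in Theorem A, because $\zeta(s,1)$ vanishes at the negative even integers. We make no claim about model-completeness.
\end{rem}

\subsection{Examples}

a) The structure in Theorem A defines $\Gamma$ on $(0,\infty)$ and $\zeta$ on $(1,\infty)$. It also defines Barnes' multiple Gamma functions $\exp\big(\frac{\partial\zeta_r}{\partial s}(0,a,\omega)\big)$, jointly in $a$ and $\omega$.

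b) Let $P$ be a real polynomial of degree at most $d$, and let $a_1,\ldots,a_k>0$. The number of isolated solutions $s>-N$ of
\[
P\big(s,\zeta(s,a_1),\ldots,\zeta(s,a_k)\big)=0
\]
is bounded in terms of $d$, $k$ and $N$ alone. Indeed, the solution sets form a definable family.

\section{Frozen functions}\label{sec:rings}

We fix an ultrapower $\ns\R$ of $\R$ by a non-principal ultrafilter on $\N$, and write $\st$ for the standard part. Sets and functions are standard unless stated otherwise, and a function and its extension are denoted by the same letter. For infinite $\sigma$, the notations $x=O(\sigma)$ and $x=o(\sigma)$ mean that $x/\sigma$ is finite and infinitesimal, respectively.

\subsection{Chains}

\begin{defn}
A \emph{basic function} is one of the following. Each has a \emph{height}, a family of \emph{cores} and a \emph{size} function $\|\cdot\|$.
\begin{itemize}
\item A real analytic function on an open box. The height is $0$, the cores are the relatively compact open sub-boxes, and $\|p\|=1$.
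\item The exponential. The height is $1$, the only core is $\R$, and $\|p\|=1+|p|$.
\item $F_{r,M}$ on $(0,\infty)^{r+1}$, with $r\geq1$. The height is $r+1$, the cores are the subsets $\{\delta<L,\ \delta u_1<L,\ldots,\delta u_r<L\}$ for real $L>0$, and
\[
\|(\delta,u)\|=1+|\log\delta|+\sum_i\big(u_i+|\log u_i|\big).
\]
\end{itemize}
A point with coordinates in $\ns\R$ is \emph{allowed} if it lies in the extension of a core.
\end{defn}

\begin{rem}\label{rem:moderate}
Let $p$ be allowed for a basic function $F$. Then there is a real $c$ such that $F$ extends holomorphically to the polydisc of radius $e^{-c\|p\|}$ about $p$, and is bounded there by $e^{c\|p\|}$. For $F_{r,M}$ this follows from Lemma \ref{lem:F}.1.
\end{rem}

\begin{defn}
A \emph{chain} on $\R^n$ is a finite or infinite sequence of \emph{steps}, starting from the algebra $\R[x_1,\ldots,x_n]$. A step adjoins either the inverse $1/f$ of a function already constructed, or all the functions $(\partial^\beta F)\circ f$, where $F$ is basic and $f$ is a tuple of functions already constructed. The resulting algebra $\A$ is closed under partial derivatives. Each of its elements is analytic on its natural open domain.

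A point $p\in\ns\R^n$ is \emph{allowed} if $f(p)\neq0$ at each inversion and $f(p)$ is allowed for $F$ at each basic step. A convex subring $V$ of $\ns\R$ \emph{controls} $p$ if it contains the coordinates of $p$, the numbers $1/f(p)$ for the inversions, and the numbers $e^{\|f(p)\|}$ for the basic steps. In this case $g(p)\in V$ for all $g\in\A$, by Remark \ref{rem:moderate}.

The \emph{type} of a finite chain is the sequence $(m_1,m_2,\ldots)$, where $m_j$ is the number of basic steps of height $j$. Types are compared at the largest index where they differ. This is a well-ordering.
\end{defn}

\begin{notation}
We write $\kappa=(\kappa_1,\ldots,\kappa_n,\sigma)$ for the coordinates on $\R^{n+1}$. Let $b\in\ns\R^{n+1}$ have positive infinite last coordinate $\sigma_b$. The convex ring
\[
V_b=\{x:\ |x|\leq e^{c\sigma_b}\text{ for all real }c>0\}
\]
has maximal ideal $\m_b=\{x:|x|\leq e^{-c\sigma_b}\text{ for some real }c>0\}$. The \emph{halo} of $b$ is $b+(\m_b)^{n+1}$.
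\end{notation}

\begin{rem}\label{rem:halo}
Suppose that $b$ is allowed for a chain and controlled by $V_b$. Then so is every point $b'$ of the halo, and $g(b')-g(b)\in\m_b$ for all $g\in\A$. Moreover, the argument of each basic step maps the halo into the extension of a single core. This follows from Remark \ref{rem:moderate}, by induction along the chain.
\end{rem}

\subsection{The rings of frozen functions}

Let $Z\subseteq\R^n\times(0,\infty)$, let $b\in\ns Z$ with $\sigma_b$ infinite, and let $\Lambda$ be the intersection of $\ns Z$ with the halo of $b$. A function is \emph{moderate} if its values on $\Lambda$ lie in $V_b$. Let $\A$ be an algebra of moderate real functions on $Z$ which contains the polynomials.

For $\Omega\subseteq Z$ with $\Lambda\subseteq\ns\Omega$, and for real $\eta>0$, we consider the \emph{domain}
\[
\D(\Omega,\eta)=\{(\kappa,T,w):\ \kappa\in\Omega,\ 0<T\leq e^{-\sigma},\ w\in\C^j,\ \max|w_i|<T^{-\eta}\}.
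\]
For a function $g$ on this domain, $g=O(T^N)$ means that there is a moderate $C:\Omega\to[1,\infty)$ such that $|g|\leq C(\kappa)T^N$ whenever $T\leq1/C(\kappa)$. On $\Lambda$ the last condition holds for all $T\leq e^{-\sigma}$. For any one given $C$, we can arrange the same on $\Omega$ by shrinking $\Omega$.

\begin{defn}
A function $g$ on $\D(\Omega,\eta)$ is \emph{frozen} if it satisfies the following conditions.
\begin{itemize}
\item[(B1)] For each $\kappa\in\Omega$, the function $g(\kappa,\cdot,\cdot)$ is continuous, holomorphic in $w$, real for real $w$, and real analytic where $T<e^{-\sigma}$.
\item[(B2)] For each $\kappa\in\Omega$, its restriction to sufficiently small $T$ is definable in $\RG$.
\item[(B3)] There is $J\in\A$, with no zero on $\Omega$ and with $1/J$ moderate, such that for each $N\in\N$ there is a finite sum
\[
g_N=\sum c_{\gamma,\beta}(\kappa)\,T^\gamma w^\beta\qquad(\gamma\in\R,\ \beta\in\N^j,\ c_{\gamma,\beta}\in\A[1/J])
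\]
with $g-g_N=O(T^N)$ on $\D(\Omega,\eta)$.
\end{itemize}
We identify two frozen functions if they agree on some domain, and denote the resulting set by $\B_j=\B_j(Z,\A,b)$.
\end{defn}

No uniformity in $\kappa$ is required in (B2).

\begin{rems}\label{rem:closure}
\emph{Closure properties.} The $\B_j$ form an increasing sequence of rings. They are closed under multiplication by $T^\gamma$, under real linear changes of $w$ and, by Cauchy's inequalities, under the derivations $\partial_i=\partial/\partial w_i$. Frozen functions remain frozen when $Z$ is replaced by a subset whose extension meets the halo.

\emph{Taylor's formula.} Let $\xi$ be a tuple of finite sums as in (B3), with $\xi=O(T^\theta)$ for some $\theta>0$. Suppose that each complex derivative of $f(\kappa,\cdot)$ is continuous and $O(1)$ on the segment $[0,\xi]$, and that its value at $0$ belongs to $\A$. Then $f(\kappa,\xi)$ satisfies (B3).
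\end{rems}

\subsection{Division}

We say that $b$ is \emph{generic} if every element of $\A$ either vanishes identically on $Z$ or takes values in the units of $V_b$ on $\Lambda$.

\begin{prop}\label{prop:division}
Suppose that $b$ is generic. Then $\B_0$ is a field. If $j\geq1$ and $0\neq g\in\B_j$, then, after a real linear change of $w_1,\ldots,w_j$, there is $e\in\N$ such that
\begin{equation}\label{eq:W}
\B_j=g\B_j+\sum_{i<e}\B_{j-1}w_j^i .
\end{equation}
\end{prop}

\begin{proof}
Let $0\neq g\in\B_j$, with $j\geq0$. Discard from the sums $g_N$ the terms whose coefficients vanish identically.

Suppose that no $g_N$ has a term with $\gamma<N$. Then, for fixed $\kappa\in\Omega$ and fixed $w$, the function $g(\kappa,\cdot,w)$ tends to $0$ faster than every power of $T$. By (B2) and polynomial boundedness it vanishes for small $T$, and by (B1) it vanishes identically. This contradicts $g\neq0$.

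Hence, after decreasing $\eta$, we have $g=T^\gamma(W+O(T^{2\theta}))$ for some $\theta>0$ and some non-zero $W\in\A[1/J][w]$, of total degree $e$ say. After a real linear change, the coefficient of $w_j^e$ in $W$ is non-zero. By genericity we may invert it, enlarging $J$ and shrinking $\Omega$. So we may assume that $\gamma=0$ and that $W$ is monic in $w_j$. If $j=0$, then $W=1$, and the geometric series shows that $1/g$ is frozen.

Let $j\geq1$ and $f\in\B_j$. We work on the set $|w_1|,\ldots,|w_{j-1}|\leq T^{-\eta/2}$, $|w_j|\leq T^{-\eta}$, with $\eta$ small. After shrinking $\Omega$, the roots of $W$ in the variable $w_j$ have modulus at most $T^{-\eta}/2$. Let $Q$ be the operator of taking the quotient by $W$, on functions holomorphic on the closed disc $|w_j|\leq T^{-\eta}$. By Hermite's formula for the remainder and the maximum principle, the norm of $Q$ is at most a constant $c\geq1$ depending only on $e$. Shrinking $\Omega$ again, we have $|g-W|\leq T^\theta\leq2^{-e-1}/c$ everywhere. Put
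\[
q=\sum_{k\geq0}\big(Q\circ(W-g)\big)^kQf .
\]
Then $q=Q(f+(W-g)q)$, so $f-gq$ is a polynomial in $w_j$ of degree less than $e$.

The operator $Q$ is bounded and preserves the finite sums in (B3). The $k$th term of the series is $O(T^{k\theta-N_0})$ for a fixed $N_0$. So $q$ and the coefficients of $f-gq$ satisfy (B3).

By Rouch\'e's theorem, $g$ has exactly $e$ zeros in the disc and none on its boundary. So $q$ and $f-gq$ are the usual Weierstrass quotient and remainder, and the usual integral formulas give (B1). Finally, $f-gq$ is the only polynomial $P$ in $w_j$ of degree less than $e$ such that $(f-P)/g$ is bounded on the disc outside the zeros of $g$. This is a first-order description, which gives (B2) for $P$ and then, by continuity, for $q$.
\end{proof}

For a prime ideal $\q$ of $\B_n$, let $\rk\q$ be the rank of the matrix $(\partial_ig)_{g\in\q,\,i\leq n}$ over the fraction field of $\B_n/\q$. The next lemma is the classical normalisation argument of analytic geometry.

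\begin{lem}\label{lem:rank}
Suppose that $b$ is generic. If $\q\subsetneq\q'$ are prime ideals of $\B_n$, then $\rk\q<\rk\q'$. In particular, a prime of rank $n$ is maximal. The same holds for the ring $\R\{w_1,\ldots,w_n\}$ of convergent power series.
\end{lem}

\begin{proof}
We use only the conclusion of Proposition \ref{prop:division}, which also holds for convergent series. If $\q$ contains some $g\neq0$, apply \eqref{eq:W} to $g^2$, and continue with $\q\cap\B_{n-1}$. After a linear change we reach $d$ such that $\q\cap\B_d=0$ and $\B_n/\q^2$ is generated, as a $\B_d$-module, by finitely many monomials in $w_{d+1},\ldots,w_n$. We claim that $\rk\q=n-d$.

For $j>d$, take a non-zero polynomial over $\B_d$ of least degree which annihilates $w_j$ modulo $\q$. Its derivative does not annihilate $w_j$. These polynomials show that $\rk\q\geq n-d$.

For $i\leq d$, the derivation $\partial_i$ of $\B_d$ extends to a derivation $D_i$ of the fraction field of $\B_n/\q$, because the extension is algebraic of characteristic $0$. Write $\bar g$ for the class of $g$. The derivations
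\[
g\mapsto D_i\bar g\qquad\text{and}\qquad g\mapsto\overline{\partial_ig}+\sum_{j>d}(D_i\bar w_j)\,\overline{\partial_jg}
\]
agree on $\B_d[w_{d+1},\ldots,w_n]$ and vanish on $\q^2$, so they are equal. Evaluating them on $\q$ gives $d$ independent relations between the columns of the matrix. This proves the claim.

Since $\B_n/\q$ is a domain integral over $\B_d$, we have $\q'\cap\B_d\neq0$. Continuing the procedure with $\q'$ gives some $d'<d$, and $\rk\q'=n-d'$.
\end{proof}

\section{Freezing the basic functions}\label{sec:freezing}

The aim of this section is to represent every basic function by a frozen one. Let $F$ be a basic function of $k$ variables, let $p$ be allowed for $F$, and let $\sigma_b>0$ be infinite, with $\|p\|=O(\sigma_b)$. If $F$ is a regularised sum, put $\gamma_i=-\st(\log p_i/\sigma_b)\geq0$. Otherwise put $\gamma_i=0$. Let
\begin{equation}\label{eq:chart}
b=\big((p_ie^{\gamma_i\sigma_b})_i,\ \sigma_b\big),\qquad X_i(\kappa,T,w)=T^{\gamma_i}(\kappa_i+T^\theta w_i),
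\end{equation}
where $\theta>0$ is a real number.

\begin{prop}\label{prop:freeze}
There are a chain on $\R^{k+1}$, with algebra $\A$, and a set $Z$ defined by finitely many strict polynomial inequalities, with the following properties. The point $b$ is allowed and controlled by $V_b$, its halo lies in $\ns Z$, and all elements of $\A$ are analytic on $Z$. For every $\theta>0$ there is $\tilde F\in\B_k(Z,\A,b)$ such that
\[
\tilde F(\kappa,e^{-\sigma},w)=F\big(X(\kappa,e^{-\sigma},w)\big)\qquad\text{for real }w.
\]
Moreover:
\begin{enumerate}
\item if $\|p\|=o(\sigma_b)$, the chain is the single step $F(\kappa_1,\ldots,\kappa_k)$;
\item if $\|p\|\neq o(\sigma_b)$ and $F=\exp$, it is the single step $\exp(\kappa_1+\alpha\sigma)$, where $\alpha=-\st(p/\sigma_b)$;
\item in the remaining case, all its basic steps have smaller height than $F$.
\end{enumerate}
\end{prop}

We call this chain the \emph{coefficient chain} of $F$. Throughout the proof we take $\eta=\theta/2$, so that $|T^\theta w_i|\leq T^{\theta/2}$.

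In case 1 all the $\gamma_i$ vanish. We take for $Z$ the product of a large core with $(0,\infty)$, and $\tilde F=F\circ X$. This function is frozen by Remark \ref{rem:moderate} and Taylor's formula. In case 2 we take $\tilde F=T^\alpha e^{\kappa_1+\alpha\sigma}e^{T^\theta w_1}$. The rest of the section treats case 3.

\subsection{The frozen sum}

Let $F=F_{r,M}$. We number the coordinates from $0$ to $r$ and write $(\delta,u)=X(\kappa,T,w)$. Let
\[
S=\{i\geq1:\ p_i\neq o(\sigma_b)\}.
\]
Then $\gamma_i=0$ for $i\in S$. Since $\|p\|\neq o(\sigma_b)$, either $S\neq\emptyset$ or some $\gamma_i$ is positive. If $S\neq\emptyset$, then $p_0\sigma_b$ is finite, because $p$ is allowed. For $n\in\N^S$ put
\[
\alpha_n=\st\Big(\lambda\big(p_0,\textstyle\sum_{i\in S}p_in_i\big)\big/\sigma_b\Big).
\]
If $\gamma_0>0$, then $\alpha_n$ is a linear form in $n$ with positive coefficients.

Let $Z$ be the positive orthant, with the further condition $(|M|+r)\kappa_0<1$ if $S\neq\emptyset$ and $\gamma_0=0$. Choose $\Omega$ so that $|T^\theta w_i|\leq\kappa_i/100$ on $\D(\Omega,\eta)$. If $S\neq\emptyset$, we also arrange that $|\delta|\leq c/\sigma$ and $|u_i|\geq\sigma/c$ for $i\in S$, where $c$ is a real constant, and that $\sigma$ exceeds a large real constant on $\Omega$.

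For positive arguments, $\lambda$ decreases in the first variable and increases in the second, and $\lambda(c/\sigma,\sigma y)=\sigma\lambda(c,y)$. By \eqref{eq:lambda}, there is therefore a real $c_1>0$ with
\begin{equation}\label{eq:growth}
\re\lambda(\delta,u\cdot n)\geq c_1\sigma\log(1+|n|),\qquad\alpha_n\geq c_1\log(1+|n|).
\end{equation}

We define $\tilde F$ by inserting the factor $(Te^\sigma)^{\alpha_n}$ in the $n$th term of \eqref{eq:expand}. This factor equals $1$ at $T=e^{-\sigma}$, as required. The rational functions $c_I$ are frozen, once their denominators at $T=0$ are inverted in the chain. So we fix $I$, put $M'=M+|I|$ and $r'=r-|S|$, and show that
\begin{equation}\label{eq:G}
G=\sum_{n\in\N^{S\setminus I}}G_n,\qquad G_n=(Te^\sigma)^{\alpha_n}(1+\delta\,u\cdot n)^{M'}e^{-\lambda(\delta,\,u\cdot n)}F_{r',M'}\Big(\delta,\frac{u'}{1+\delta\,u\cdot n}\Big),
\end{equation}
is frozen. Notice that the arguments of $F_{r',M'}$ lie in the interior of $\Sigma$.

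By \eqref{eq:growth} and Lemma \ref{lem:F}.1, there is a moderate $C$ such that, for all $n$ and on the whole domain,
\[
|G_n|\leq C(\kappa)(1+|n|)^{|M'|}\,T^{c_1\log(1+|n|)}.
\]
Since $\sigma$ is large on $\Omega$, the series converges uniformly for each $\kappa$. Its tail over $|n|\geq n_0$ is $O(T^{(c_1/2)\log(1+n_0)})$. The same bounds hold for complex $T$ close to $(0,e^{-\sigma})$. This proves (B1), and reduces (B3) to the individual terms $G_n$.

\subsection{The coefficients}

Let $(\delta^0,u^0)$ be the limit of $(\delta,u)$ as $T\to0$. Its $i$th coordinate is $\kappa_i$ if $\gamma_i=0$, and $0$ otherwise. The difference $(\delta,u)-(\delta^0,u^0)$ is a tuple of finite sums, and it is $O(T^{\theta'})$ for some $\theta'>0$. Write
\[
G_n=T^{\alpha_n}\exp\big(\alpha_n\sigma-\lambda(\delta^0,u^0\cdot n)\big)\,f_n(\kappa,\delta,u).
\]
By the choice of $\alpha_n$, the argument of this exponential is $o(\sigma_b)$ at $b$.

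On the segment from $(\delta^0,u^0)$ to $(\delta,u)$, the derivatives of $\lambda(\delta,u\cdot n)$ are bounded by polynomials in $\kappa$. Hence its variation along the segment is at most $1$ when $T\leq1/C(\kappa)$, for a suitable moderate $C$. By Lemma \ref{lem:F}.1, every derivative of $f_n$ with respect to $(\delta,u)$ is then $O(1)$ on the segment.

Taylor's formula now gives (B3), provided that $\A$ contains the exponential above and the derivatives of $f_n$ at $(\delta^0,u^0)$. By Lemma \ref{lem:F}.2, the following further steps suffice.
\begin{itemize}
\item Suppose that $\gamma_0=0$. We adjoin the height $0$ functions $\log(1+y)/y$ and $1/(1+y)$, at $y=\kappa_0\,u^0\cdot n$. We also adjoin the functions
\[
F_{r'',M''}\big(\kappa_0,\ \kappa''/(1+\kappa_0\,u^0\cdot n)\big),\qquad M''\in\mathbb Z,
\]
where $\kappa''$ lists the $r''$ coordinates $\kappa_i$ with $i\geq1$, $i\notin S$ and $\gamma_i=0$. Here $r''<r$.
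\item Suppose that $\gamma_0>0$. We adjoin $E(\kappa_i)$ for the same indices $i$. If $p_i$ is finite, this is a step of height $0$. Otherwise we use the step $\exp(-\kappa_i)$ and two inversions.
\end{itemize}
All these steps have height at most $r$, whereas $F$ has height $r+1$. They are analytic on $Z$. The point $b$ is allowed for them and controlled by $V_b$.

\subsection{Definability for fixed parameters}

It remains to prove (B2). Fix $\kappa\in\Omega$. In this subsection $C$ denotes various real constants which depend on $\kappa$, but not on the small numbers $\varepsilon$ and $R$ chosen below.

Let $0=e_0<e_1<\cdots<e_m$ be the distinct numbers among $0$, $\gamma_0$ and the $\gamma_0+\gamma_i$ with $i\geq1$. Put
\[
Y_0=Te^\sigma,\qquad Y_l=T^{e_l-e_{l-1}}\quad(1\leq l\leq m),\qquad v_i=T^\theta w_i .
\]
Each of $\delta,u_1,\ldots,u_r$ is a monomial in $Y_1,\ldots,Y_m$ times the corresponding $\kappa_i+v_i$. Moreover
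\[
\delta u_i=Y_1\cdots Y_{l(i)}\,(\kappa_0+v_0)(\kappa_i+v_i),\qquad\text{where }e_{l(i)}=\gamma_0+\gamma_i .
\]
We now regard the $Y_l$ and the $v_i$ as independent variables. Write $x=(n,x')$ and $z=u\cdot x$. Then \eqref{eq:G} reads
\[
G=\sum_nY_0^{\alpha_n}\int g\,d\mu^{\otimes r'}(x'),\qquad g=(1+\delta z)^{M'}e^{-\lambda(\delta,z)} .
\]
Let $j(x)$ be the integer part of $\sum_{l(i)>0}|x_i|$. Take $\varphi=\pi/2+\varepsilon$ with $\varepsilon$ small, and then take $R$ much smaller than $\varepsilon$.

\begin{lem}\label{lem:Tougeron}
For each $x$, the function $g$ is holomorphic for $Y\in S_{j(x)}$ and $\max|v_i|<R$. On this set $|g|\leq C(1+|x|)^Ce^{j(x)}$.
\end{lem}

\begin{proof}
Let $l_0\geq0$ be maximal with $|\arg Y_1|+\cdots+|\arg Y_{l_0}|<\varphi$. By the definition of $S_{j(x)}$, the terms $\delta u_ix_i$ with $l(i)>l_0$ have total modulus at most $CR$. The arguments of the products $Y_1\cdots Y_l$, for $0\leq l\leq l_0$, lie in an interval of length $\varphi$ containing $0$. So the remaining terms lie in a convex cone of opening at most $7\pi/8$ which contains the positive axis. The distance from $-1$ to this cone is at least $\sin(\pi/8)$. Hence $|1+t\delta z|\geq1/4$ for $0\leq t\leq1$. It follows that $g$ is holomorphic and that $|\lambda(\delta,z)|\leq4|z|$.

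If $\gamma_0=0$, then $\delta$ is close to $\kappa_0$. So $g=(1+\delta z)^{M'-1/\delta}$ has polynomial growth in $|x|$, and we are done.

Suppose that $\gamma_0>0$. Then $\delta=Y_1(\kappa_0+v_0)$, all the $l(i)$ are positive, and $|x|\leq j(x)+1$. So it suffices to show that $\re\lambda\geq-|x|$. Write $z=z_0+z_1$, where $z_0$ collects the terms with $\gamma_i=0$. Then $|\arg z_0|\leq\pi/8+\varepsilon$ and $|z_1|\leq CR|x|$. If $|z_0|\leq10|z_1|$, then $|\lambda|\leq CR|x|$. Otherwise $|\arg z|\leq\pi/4$, and there are two cases.
\begin{itemize}
\item If $l_0=0$, then $|\delta z|\leq CR$, and so $\re\lambda\geq0$.
\item If $l_0\geq1$, then $|\arg\delta|\leq\pi/2+2\varepsilon$. The angle between $z^{-1}$ and $\delta$ is less than $\pi$, so $|\arg(z^{-1}+t\delta)|\leq\pi/2+2\varepsilon$. Hence $\re\lambda\geq-8\varepsilon|z|\geq-C\varepsilon|x|$.
\end{itemize}
In all cases the required bound holds when $\varepsilon$ and $R$ are small.
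\end{proof}

Let $f_{j,\alpha}$ be the sum, over all $n$ with $\alpha_n=\alpha$, of the integrals of $g$ over $\{x':j(n,x')=j\}$. The set of the $\alpha_n$ is natural, by \eqref{eq:growth}. By Lemma \ref{lem:Tougeron},
\[
\sum_{j,\alpha}e^{j/2}R^\alpha\sup|f_{j,\alpha}|\leq C\sum_nR^{\alpha_n}\int(1+|x|)^Ce^{3j(x)/2}\,d|\mu|^{\otimes r'}(x').
\]
The right-hand side is finite for small $R$. If $\gamma_0=0$, this follows from $j(x)\leq|x'|$ and \eqref{eq:growth}. If $\gamma_0>0$, it follows from $j(x)\leq|n|+|x'|$ and the linearity of $\alpha_n$. So Fact \ref{fact:G} applies to $G=\sum f_{j,\alpha}Y_0^\alpha$. The $Y_l$ and the $v_i$ are definable functions of $(T,w)$ which tend to $0$ with $T$, uniformly on the domain. This proves (B2) and completes the proof of Proposition \ref{prop:freeze}. \qed

\section{A finiteness theorem}\label{sec:finite}

The main result of this section is part (R) of Theorem \ref{thm:RQ}. Part (Q) is a quasianalyticity statement which is needed for the induction.

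\begin{defn}\label{def:flat}
Let $p$ be allowed for a chain on $\R^n$ and controlled by a convex ring $V$, with maximal ideal $\m$. Let $h_1,\ldots,h_k\in\A$ vanish at $p$, and suppose that some $k\times k$ minor of their Jacobian matrix is a unit of $V$ at $p$. Then $h=0$ defines a germ $\mathcal N$ of internal analytic manifold at $p$, on which the other $n-k$ variables are coordinates. For $g\in\A$, the derivatives of $g|_{\mathcal N}$ at $p$ of every standard order lie in $V$. We say that $g$ is \emph{flat along} $\mathcal N$ if they all lie in $\m$, including the one of order $0$.
\end{defn}

\begin{thm}\label{thm:RQ}
Let $\A$ be the algebra of a finite chain of type $\tau$ on $\R^n$, and let $p$ be an allowed point.

\noindent\textbf{(R)$_\tau$} If $p$ is a regular zero of some $h\in\A^n$, then $p$ is standard.

\noindent\textbf{(Q)$_\tau$} In the situation of Definition \ref{def:flat}, every $g\in\A$ which is flat along $\mathcal N$ vanishes on $\mathcal N$.
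\end{thm}

The proof is by induction on $\tau$, for all $n$ at once.

\subsection{Three preliminary steps}

We first reduce to \emph{separated} chains. These have no inversions, and each basic step is applied to its own block of coordinates. To separate a chain, introduce a new variable $y$ for each argument $f$ of a basic step, with the equation $y-f=0$. Do the same for each inversion, with the equation $yf-1=0$. These equations form a triangular system. The type is unchanged, and the hypotheses and conclusions of (R) and (Q) are preserved.

The elements of $\A$ are now polynomials in the coordinates outside the blocks. If such a coordinate is infinite at $p$, we replace it by its inverse and clear denominators. In (R) the point remains a non-standard regular zero. In (Q) the coordinate is a unit of $V$, so nothing changes. Hence we may assume that the coordinates outside the blocks are finite at $p$.

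A set $U$ is \emph{adapted} to a finite chain if it is defined by finitely many inequalities $f>0$, with $f\in\A$, of the following kind. They include $f^2>0$ for each inversion $1/f$ and, for each basic step, inequalities which confine its argument to a core.

\begin{lem}\label{lem:components}
Assume (R)$_\tau$, and consider a chain of type $\tau$. Let $U$ be adapted, and let $h_1,\ldots,h_k\in\A$ have independent differentials along $\mathcal M=U\cap\{h=0\}$. Then $\mathcal M$ has finitely many connected components. The case $k=0$ is included.
\end{lem}

\begin{proof}
For each inequality $f_i>0$ defining $U$, add a variable $y_i$ and the equation $y_if_i=1$. This embeds $\mathcal M$ as a submanifold of a larger space, which is closed, by induction along the chain. By Sard's theorem, the squared distance to a suitable point is a Morse function on this submanifold. It has a minimum on every component.

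The critical points, with their Lagrange multipliers, are regular zeros of a square system of type $\tau$. If there were infinitely many of them, this system would have a non-standard regular zero lying over $\ns U$. Such a zero is allowed, contrary to (R)$_\tau$.
\end{proof}

The next lemma is Khovanskii's argument.

\begin{lem}\label{lem:Khov}
Assume (R) for all types less than $\tau$. If $\tau$ has a step of height $1$, then (R)$_\tau$ holds.
\end{lem}

\begin{proof}
After separation the system has the form $P(x,e^{x_1})=0$, where $P(x,y)$ has smaller type. Define $\Delta(x,y)$ by
\[
dP_1\wedge\cdots\wedge dP_n\wedge(dy-y\,dx_1)=\Delta\,dx_1\wedge\cdots\wedge dx_n\wedge dy .
\]
Choose an adapted set $U$ on which $y>0$ and $\Delta\neq0$, with $(p,e^{p_1})\in\ns U$. By Lemma \ref{lem:components}, the curve $U\cap\{P=0\}$ has finitely many components. The function $\log y-x_1$ has no critical point on this curve, so it has at most one zero on each component. Hence $p$ lies in the extension of a finite set, and is standard.
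\end{proof}

\begin{lem}[Lifting]\label{lem:lift}
Assume (R) and (Q) for all types less than $\tau$. Let $\Pi\subseteq\R^{n+1}$ be an affine hyperplane, and consider a chain on $\Pi$, with algebra $\A'$, whose finite initial segments have type less than $\tau$. Let $b\in\ns\Pi$ be allowed and controlled by $V_b$. Suppose that all elements of $\A'$ are analytic on a set $Z_0\subseteq\Pi$, defined by finitely many strict polynomial inequalities, whose extension contains the halo of $b$ in $\ns\Pi$.

Then there are $Z\subseteq Z_0$ and a point $b'\in\ns Z$ in the halo of $b$ which is generic for $(Z,\A'|_Z)$.
\end{lem}

\begin{proof}
Let $I$ be the prime ideal $\{g\in\A':g(b)\in\m_b\}$. Choose $h_1,\ldots,h_k\in I$ with a $k\times k$ Jacobian minor $\Delta\notin I$, and with $k$ maximal. For some real $c>0$ we have $|h_i(b)|\leq e^{-2c\sigma_b}$. On the ball of radius $e^{-c\sigma_b}$ about $b$, the derivatives of $h$ of order at most $2$ are bounded by an element of $V_b$. So Newton's method gives a zero $b'$ of $h$ in this ball.

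By Remark \ref{rem:halo}, there is a set $U\subseteq Z_0$, adapted to an initial segment containing $h$, such that $\Delta\neq0$ on $U$ and $b'\in\ns U$. By Lemma \ref{lem:components}, $b'$ lies in the extension of a connected component $Z$ of $U\cap\{h=0\}$.

Let $g\in I$. The minors obtained by bordering $\Delta$ with the gradient of $g$ lie in $I$, by the maximality of $k$. Up to sign, they are $\Delta$ times the first derivatives of $g|_Z$. By induction, every derivative of $g|_Z$ is an element of $I$ divided by a power of $\Delta$. So $g$ is flat along $\ns Z$ at $b'$. By (Q), it vanishes on an internal neighbourhood of $b'$ in $\ns Z$. By transfer it vanishes on a non-empty open subset of $Z$, and hence on $Z$.

The elements outside $I$ take unit values on the halo, by Remark \ref{rem:halo}. Thus $b'$ is generic.
\end{proof}

\subsection{The chart at the largest scale}\label{sub:chart}

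From now on we assume (R) and (Q) for all types less than $\tau$. We fix a separated chain of type $\tau$ and an allowed point $p$, as above. We construct a ring $\B_n$, whose elements induce internal analytic germs at $p$, in such a way that every element of $\A$ is induced.

\medskip
\noindent\textbf{Case 1.} \emph{All basic steps have finite size at $p$.} Then $p$ is finite and the elements of $\A$ are analytic at $\st(p)$. We take $\B_n=\R\{w_1,\ldots,w_n\}$, with the chart $x=\st(p)+w$.

\medskip
\noindent\textbf{Case 2.} \emph{Some basic step has infinite size at $p$.} Take a step of largest size. Up to a finite factor, this size is $|p_i|$ for a coordinate of its block, or $-\log p_i$ if the step is a regularised sum. Let $\sigma_b$ be this number. All sizes are $O(\sigma_b)$, and we call a step \emph{dominant} if its size is not $o(\sigma_b)$.

Define $\gamma_j$, $b$ and $X$ block by block as in \eqref{eq:chart}, with $\gamma_j=0$ outside the blocks. By the choice of $\sigma_b$, the point $b$ lies on a hyperplane $\Pi$ with equation
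\[
\sigma=\pm\kappa_i\quad(\text{where }\gamma_i=0)\qquad\text{or}\qquad\kappa_i=1\quad(\text{where }\gamma_i=1).
\]
Merge the coefficient chains of all the steps, given by Proposition \ref{prop:freeze}, and restrict them to $\Pi$. Let $\A'$ be the resulting algebra. Let $Z_0\subseteq\Pi$ be defined by $\sigma>0$ and by the inequalities which that proposition provides.

Every finite initial segment of the merged chain has type less than $\tau$. Indeed, if some regularised sum is dominant, then the dominant steps of greatest height are replaced by steps of smaller height. Otherwise $\sigma_b$ comes from an exponential step. The coefficient of that step equals $1$ on $\Pi$ and is omitted, while each other step is replaced by one step of the same height.

Let $Z$ and $b'$ be given by Lemma \ref{lem:lift}, and put $\B_n=\B_n(Z,\A'|_Z,b')$ and $t=e^{-\sigma_{b'}}$. We have $p_jt^{-\gamma_j}-b'_j\in\m_b$ for all $j$. Hence, if $\theta>0$ is small, then $p=X(b',t,w^0)$ for some $w^0$ with $|w^0_j|\leq1$. We use the chart $x=X(b',t,w)$, in which $g\in\B_n$ induces the germ of $g(b',t,\cdot)$ at $w^0$. By Proposition \ref{prop:freeze} and Remarks \ref{rem:closure}, every element of $\A$ is induced. By (B3), each induced germ, and each of its derivatives, is bounded at $p$ by $e^{c\sigma_b}$ for some real $c$.

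\medskip
In both cases Lemma \ref{lem:rank} applies to $\B_n$.

\subsection{Proof of (Q)$_\tau$}

Since $V$ controls $p$, it contains $e^{\sigma_b}$ in Case 2. So, in both cases, the derivatives of the induced germs at $p$ lie in $V$. The chart is affine and diagonal, and its diagonal coefficients are units of $V$.

Let $\q$ be the ideal of all elements of $\B_n$ which vanish on $\mathcal N$, and let $\q'$ be the ideal of those which are flat along $\mathcal N$. The ideal $\q$ is prime, because analytic germs form a domain. The ideal $\q'$ is prime, because it is the kernel of the Taylor homomorphism into a ring of formal series over $V/\m$. Clearly $\q\subseteq\q'$.

Both ideals contain elements inducing $h_1,\ldots,h_k$, and the corresponding minor $\Delta$ lies in neither. Let $g$ belong to one of the two ideals. On $\mathcal N$, the minors obtained by bordering $\Delta$ with the gradient of $g$ are $\pm\Delta$ times the first derivatives of $g|_{\mathcal N}$. So they belong to the same ideal as $g$. Therefore $\rk\q=\rk\q'=k$, and $\q=\q'$ by Lemma \ref{lem:rank}. This proves (Q)$_\tau$.

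\subsection{Proof of (R)$_\tau$}

By Lemma \ref{lem:Khov}, we may assume that the chain has no exponential step. Let $p$ be a regular zero of $h\in\A^n$. The prime ideal $\q$ of all elements of $\B_n$ which vanish at $p$ has rank $n$, so it is maximal. In Case 1 this means that $p=\st(p)$. It remains to exclude Case 2.

In Case 2, the Jacobian determinant of $h$ is invertible modulo $\q$. Hence its modulus at $p$ is at least $e^{-c\sigma_b}$, for some real $c$. Consider the map
\[
\psi:\Pi\to\R^n,\qquad\psi(\kappa)=(e^{-\gamma_j\sigma}\kappa_j)_j .
\]
We have $\psi(b)=p$. In the obvious coordinates on $\Pi$, the Jacobian determinant of $\psi$ is $\pm\prod_je^{-\gamma_j\sigma}$. After increasing $c$, the Jacobian determinant of $h\circ\psi$ at $b$ therefore has modulus at least $e^{-c\sigma_b}$. By Remark \ref{rem:moderate}, we may also assume that the derivatives of $h\circ\psi$ of order at most $2$ are bounded by $e^{c\sigma_b}$ on the ball of radius $e^{-\sigma_b}$ about $b$. By Taylor's formula, for a sufficiently large real $L$,
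\begin{equation}\label{eq:sphere}
|h\circ\psi|\geq e^{-2L\sigma_b}\quad\text{on the sphere of radius }e^{-L\sigma_b}\text{ about }b\text{ in }\ns\Pi .
\end{equation}

Now use Proposition \ref{prop:freeze} over the open set $Z_0$, and evaluate (B3) at $T=e^{-\sigma}$ and $w=0$. We obtain a map $P$ with $|h\circ\psi-P|\leq e^{-4L\sigma}$ on the halo of $b$ in $\ns\Pi$. Its components are built from finitely many steps of $\A'$, inversions, and exponentials $e^{\gamma\sigma}$. Some regularised sum is dominant, so the chain of $P$ has type less than $\tau$, whatever the number of these exponentials.

Let $U$ be adapted to this chain, with $b\in\ns U$. By Lemma \ref{lem:components}, the open set
\[
\{\kappa\in U:\ |P(\kappa)|^2<e^{-6L\sigma}\}
\]
has finitely many components. Its extension contains $b$, so $b\in\ns W$ for one component $W$. By \eqref{eq:sphere}, $\ns W$ does not meet the sphere. Since $\ns W$ is internally connected, it lies inside the ball. But $\ns W$ contains standard points, whereas $\sigma$ is infinite on the ball. This contradiction proves (R)$_\tau$, and Theorem \ref{thm:RQ} follows. \qed

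\subsection{Proof of Theorem A}

Let $\mathcal F_n$ be the union of the algebras of all finite chains on $\R^n$ for which every point of $\ns\R^n$ is allowed. This family has the closure properties in Fact \ref{fact:Lion}. By Theorem \ref{thm:RQ}, a map in $(\mathcal F_n)^n$ has no non-standard regular zero, so it has finitely many regular zeros. Hence the family generates an o-minimal structure.

The family contains $\exp$. It also contains the functions $f(\tanh y_1,\ldots,\tanh y_k)$, for $f$ analytic near $[-1,1]^k$. So the structure expands $\R_{\mathrm{an},\exp}$. Finally, it contains
\[
F_{r,M}\Big(\frac1{1+e^{y_0}},\ \frac{1+e^{y_0}}{1+e^{y_1}},\ \ldots,\ \frac{1+e^{y_0}}{1+e^{y_r}}\Big).
\]
So every $F_{r,M}$ is definable on the core $\{\delta<1,\ \delta u_1<1,\ldots,\delta u_r<1\}$.

Given $N$, take $M=N+1$ and $\delta=1/(s+M)$. Then $0<\delta<1$ for $s>-N$. By \eqref{eq:inverse}, the function $\zeta_r$ is definable on the part of the required set where $a>\max\omega_i$. In general, if $\omega_i$ is the largest period, we use
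\[
\zeta_r(s,a,\omega)=\zeta_r(s,a+\omega_i,\omega)+\zeta_{r-1}\big(s,a,(\omega_j)_{j\neq i}\big).
\]
We conclude by induction on $r$, starting from $\zeta_0=a^{-s}$. \qed

\section{A germ of infinite rank}\label{sec:rank}

In this section we prove Theorem B. Let $\mathcal R$ be as in its statement, and let $\mathbb K\subseteq\R$ be the field of all $\alpha$ such that $x^\alpha$ is definable in $\mathcal R$. We use two known results.
\begin{itemize}
\item The structure $(\mathcal R,\exp)$ is o-minimal. Every function definable in it is piecewise a composition of $\exp$, $\log$ and functions definable in $\mathcal R$ \cite[Theorem B]{DS00}. Let $\mathcal H$ be the Hardy field of its definable germs at $+\infty$. It is an elementary extension of $\mathcal R$.
\item If $K\subseteq\mathcal H$ is the $\mathcal R$-definable closure of finitely many germs, then the value group of $K$, for the natural valuation, has finite dimension over $\mathbb K$. This is the valuation inequality \cite[Section 5]{D97}.
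\end{itemize}

Suppose that the theorem fails. Put $a(x)=1+1/\log x$ and
\[
f(x)=\zeta(x,a(x))=\sum_{n\in\N}m_n(x),\qquad m_n=(n+a)^{-x}.
\]
Then $f\in\mathcal H$. So $f$ lies in the $\mathcal R$-definable closure $K$ of a finite list of germs, beginning with $x$ and $\log x$, in which each later germ is the exponential or the logarithm of an element of the closure of the previous ones.

The field $K$ is closed under differentiation. To see this, write an element as a definable function of an independent subfamily of the list. This function is $\mathcal C^1$ near that subfamily, so the chain rule applies, and we conclude by induction along the list.

\begin{lem}\label{lem:monomials}
For each $N\in\N$, some element of $K$ is asymptotic to $m_N$.
\end{lem}

\begin{proof}
The germ $c_n=m_n'/m_n=-\log(n+a)-xa'/(n+a)$ tends to $-\log(n+1)$. It lies in $K$, because $\mathcal R$ defines $\log$ on compact subintervals of $(0,\infty)$.

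We construct linear differential operators $L_N$, with bounded coefficients in $K$, such that $L_Nm_n=b_{N,n}m_n$. Here $b_{N,n}\in K$ is zero for $n<N$ and has a finite non-zero limit for $n\geq N$. Put $L_0=1$ and
\[
L_{N+1}=\Big(\frac d{dx}-c_N-\frac{b_{N,N}'}{b_{N,N}}\Big)\circ L_N .
\]
In a Hardy field the derivative of a bounded germ tends to $0$. So the coefficients of $L_{N+1}$ are bounded. Moreover, for $n>N$, the quotient $b_{N+1,n}/b_{N,n}$ tends to $\log\frac{N+1}{n+1}\neq0$, as required.

The remainder $\rho=f-m_0-\cdots-m_N$ belongs to $\mathcal H$ and is asymptotic to $m_{N+1}$. Hence $\rho'/\rho$ is bounded, and $L_N\rho=O(m_{N+1})=o(m_N)$ as $x\to\infty$. Therefore the element $L_Nf/b_{N,N}$ of $K$ is asymptotic to $m_N$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma \ref{lem:monomials} and the valuation inequality, there are real numbers $r_0,\ldots,r_N$, not all zero, such that $\prod m_n^{r_n}$ has a finite non-zero limit. Put $y=1/\log x$ and take logarithms. We obtain
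\[
\sum_{n=0}^Nr_n\log(n+1+y)=O(e^{-1/y})\qquad(y\to0^+).
\]
The left-hand side is analytic at $0$, so it vanishes identically. Its derivative is a rational function with residue $r_n$ at $-n-1$. Hence all the $r_n$ vanish, a contradiction.
\end{proof}

\end{document}
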